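\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cT}{{\cal T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The electromagnetic Aharonov-Bohm effect without geometric conditions on the obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Schr\"odinger equation with time-dependent electromagnetic potentials outside moving obstacles. We prove that the probability densities in an arbitrarily small ball, for states prepared in that ball a short time earlier, determine the obstacles and the gauge equivalence class of the potentials. No convexity or nontrapping condition is imposed. The fields are assumed to be of Gevrey class 2 in time, which is automatic in the Aharonov-Bohm situation. We also recover an unknown Riemannian metric, and we solve the inverse problem with data at two times. An example shows that the unique continuation property behind the proof fails in every Gevrey class of order greater than 2.
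\end{abstract}

\section{Introduction.}

Let $D\subset\R^n\times(0,T)$, $n\ge2$, be the complement of several moving obstacles, and let $D_t$ be its slice at time $t$. In units where $\hbar=e=c=2m=1$, an electron in $D$ is described by
\begin{equation}\label{1.1}
Lu=i\frac{\partial u}{\partial t}+(\nabla-iA(x,t))^2u-V(x,t)u=0,\qquad u\big|_{\partial D_t}=0.
\end{equation}
Put $\cA=A\cdot dx-V\,dt$. The components of $F=d\cA$ are the magnetic and electric fields. Aharonov and Bohm [AB] discovered that the fluxes
\begin{equation}\label{1.2}
\alpha(\gamma)=\int_\gamma A\cdot dx-V\,dt
\end{equation}
over closed curves $\gamma\subset D$ affect the electron even if $F=0$ in $D$. This is the Aharonov-Bohm (AB) effect. For the approach through scattering theory see [N], [BW] and the survey [E4].

Eskin [E2], [E3] proved the AB effect directly, by letting two geometric optics solutions interfere. The resulting probability density is governed by $\sin^2(\alpha/2)$, so it gives the flux up to a sign. For several obstacles one needs a suitable supply of broken rays. In [E2, \S5.5] he also proposed to recover nonzero time-dependent fields from the values of the solutions at $t=0$ and $t=T$ outside a bounded set. He proved uniqueness under the conditions of [E1]. These require known convex obstacles and, in addition, either a plane through each point that meets at most one obstacle, or $n=2$ and no trapped broken rays.

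For time-independent potentials such conditions are unnecessary, since the boundary control method applies (see [B], [KKL], [E4, \S2.1]). As observed in [E1] and [E4], the reduction to a wave equation is lost when the potentials depend on time. The later results known to us for that case concern domains without obstacles ([KS], [CR]), simple manifolds ([KT]), or scattering on $\R^n$ ([J]). We know of no earlier uniqueness theorem for (\ref{1.1}) in general geometry, even for potentials analytic in time. For wave equations with time-analytic coefficients see [E5].

In this paper we remove the geometric conditions. The obstacles are unknown and of any shape, and they may move, merge and split, provided $D_t$ stays connected. Probability densities in one small ball determine them and the gauge class of $\cA$, including the signs of all fluxes. We assume that the fields are of Gevrey class 2 in $t$. This is no restriction for the AB effect, where $F=0$. For nonzero fields it is a restriction: we do not settle the case of fields that are merely $C^\infty$ in time, and for those the results of [E1] are not contained in ours. We also do not treat the electric effect in sealed cavities ([E2, \S4]).

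The main step is a local theorem. If solutions of two different Schr\"odinger equations coincide in a thin cylinder, then at each moment their supports are at the same distance from its axis, as long as this distance is small. The theorem replaces both finite propagation speed and Tataru's theorem [T] in the boundary control method, whose general scheme we follow. When one of the solutions is zero, it gives unique continuation for Gevrey 2 coefficients, which is due to Filippas, Laurent and L\'eautaud [FLL]. They asked whether the index 2 is critical. We show that it is, even for real potentials.

The paper is arranged as follows. In \S2 we state the results. In \S3 we prove the local theorem, and in \S4 we derive from it the AB effect and the uniqueness theorems. The problem with data at two times is solved in \S5. The example for Gevrey orders greater than 2 is given in \S6.

\section{The electromagnetic AB effect}

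\subsection{Class of domains and potentials}

In order to treat an unknown metric as well, we replace $\R^n$ by a smooth connected Riemannian manifold $(N,g)$. It is either compact without boundary, or $\R^n$ with a metric that is Euclidean outside a compact set. The metric does not depend on $t$. Gradients, distances and $L^2$ norms refer to $g$.

Let $D\subset N\times(0,T)$ be an open set, equal to the interior of its closure, with connected slices $D_t$. Let $A,V$ be real and smooth in $D$. We call a time $t_0$ {\it regular} if it lies in an open interval $J$ with the following properties.

\begin{itemize}
\item[(a)] For $t\in J$ the domain $D_t$ has a smooth compact, possibly empty, boundary and depends smoothly on $t$. The potentials and all their derivatives are bounded in $D\cap\{t\in J\}$.
\item[(b)] On each compact subset of $D\cap\{t\in J\}$ there are $C,R$ such that
\begin{equation}\label{2.1}
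|\partial_t^kF|+|\nabla_x\partial_t^kF|\le CR^k(k!)^2,\qquad k\ge0.
\end{equation}
\end{itemize}
Condition (b) is gauge invariant. It holds for static fields, and it allows fields with compact support in time. The motion of the obstacles need only be $C^\infty$. Obstacles may merge or split at times that are not regular.

On an interval of regular times, (\ref{1.1}) has a strongly continuous unitary propagator $U(t,s):L^2(D_s)\to L^2(D_t)$. For $f\in C_0^\infty(D_s)$ the function $U(t,s)f$ is smooth in $(x,t,s)$ up to the boundary and vanishes on $\partial D_t$. These standard facts follow by fixing the boundary with a change of variables and applying the energy estimates to the successive $t$-derivatives (cf. [E1, Lemma 2.1]).

Potentials $\cA_1,\cA_2$ are {\it gauge equivalent} if
\begin{equation}\label{2.2}
\cA_2=\cA_1-ic^{-1}dc,\qquad c\in C^\infty(D),\quad |c|=1.
\end{equation}
In this case $u\mapsto cu$ carries solutions of $L_1u=0$ to solutions of $L_2u=0$.

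\subsection{Statement of the results}

Consider two systems $(D_j,\cA_j)$, $j=1,2$, and a ball $\omega$ such that $\omega\times(0,T)\subset D_j$. Let $\cT$ be the set of times regular for both. Fix any $\delta>0$. We say that the systems have {\it the same probability densities in $\omega$} if
\begin{equation}\label{2.3}
|U_1(t,s)f|^2=|U_2(t,s)f|^2\quad\mbox{in }\omega
\end{equation}
for all $f\in C_0^\infty(\omega)$ and all $[s,t]\subset\cT$ with $0<t-s<\delta$.

\begin{theorem}\label{T1}
Let both systems lie in Euclidean space $\R^n$, and let $\cT$ be dense in $(0,T)$. The systems have the same probability densities in $\omega$ if and only if $D_1=D_2$ and (\ref{2.2}) holds with a gauge $c$ that is independent of $x$ in $\omega\times(0,T)$.
\end{theorem}

If $D_1=D_2$ and $F_1=F_2$, gauge equivalence means that $\cA_2-\cA_1$ has periods in $2\pi\Z$. So we obtain the AB effect in the following form.

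\begin{corollary}\label{C1}
In Theorem \ref{T1} let $D_1=D_2=D$, let $F_1=F_2=0$, and let $A_1=A_2$ in $\omega\times(0,T)$. The probability densities in $\omega$ are the same if and only if $\alpha_1(\gamma)-\alpha_2(\gamma)\in2\pi\Z$ for every closed curve $\gamma\subset D$.
\end{corollary}

In the next theorem $\omega$ is a coordinate ball common to two manifolds.

\begin{theorem}\label{T2}
Let the systems lie in $(N_1,g_1)$ and $(N_2,g_2)$, and let $\cT=(0,T)$. Suppose (\ref{2.3}) holds. Then there is a diffeomorphism $\Phi(x,t)=(\Phi_t(x),t)$ of $D_1$ onto $D_2$ such that each $\Phi_t$ is a Riemannian isometry equal to the identity on $\omega$, $\partial_t\Phi_t=0$, and $\Phi^*\cA_2$ is gauge equivalent to $\cA_1$.
\end{theorem}

\section{The distance to the support of a solution}

Let $B=\{|x|<\rho\}\subset\R^n$. Take a smooth metric on $\overline B$ for which $x$ are geodesic normal coordinates at $0$. Consider in $B\times J$ the equation
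\begin{equation}\label{3.1}
i\partial_tu=H(t)u,\qquad H(t)=-\Delta+b(x,t)\cdot\nabla+q(x,t),
\end{equation}
with smooth complex coefficients satisfying
\begin{equation}\label{3.2}
\|\partial_t^kb\|_{C^1(\overline B)}+\|\partial_t^kq\|_{C(\overline B)}\le CR^k(k!)^2,\qquad k\ge0,\ t\in J.
\end{equation}
By a solution we mean a limit of smooth solutions in $L^2(B)$, locally uniform in $t$. No boundary condition is imposed.

\begin{theorem}\label{T3}
Let $u_1,u_2$ solve two equations of this form with the same $\rho$ and $R$. Suppose $u_1=u_2$ near the point $(0,t_0)$. Let
$$
0<r\le r_0=\min(\rho/4,R^{-1/2}).
$$
Then $u_1(\cdot,t_0)=0$ for $|x|<r$ if and only if $u_2(\cdot,t_0)=0$ for $|x|<r$.
\end{theorem}

It is essential that $r_0$ does not depend on the neighborhood in which $u_1=u_2$. To prove the theorem we continue each solution approximately to the complex time $t-i\e$, and we read the distance to the support from the decay as $\e\to0$.

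\subsection{Continuation to complex time}

We extend the coefficients by the classical truncated Borel-Laplace transform. Let $s_0=1/(2R)$. For $a=b$ or $a=q$ put
$$
a^\sharp(t,s)=\sum_{k\ge0}\frac{(-is)^k}{(k!)^2}\,\partial_t^ka(t),\qquad
\tilde a(t,\e)=\frac1\e\int_0^{s_0}e^{-s/\e}a^\sharp(t,s)\,ds.
$$
By (\ref{3.2}) the series converges for $0\le s\le s_0$ with all its derivatives in $t,s$. Integration by parts shows that $\tilde a$ and $\partial_t\tilde a$ are bounded and holomorphic for $\re\e>0$, and that they tend to $a$ and $\partial_ta$ as $\e\downarrow0$.

Let $\cD=\partial_\e+i\partial_t$. We have $\partial_s(s\partial_sa^\sharp)=-i\partial_ta^\sharp$, while the kernel $K=\e^{-1}e^{-s/\e}$ satisfies $\partial_s(s\partial_sK)=\partial_\e K$. Hence
\begin{equation}\label{3.3}
\cD\tilde a=s\,(a^\sharp\partial_sK-K\partial_sa^\sharp)\big|_{s=s_0}=O(\e^{-2}e^{-s_0/\e}),\qquad 0<\e\le1.
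\end{equation}

Put $\tilde H=-\Delta+P$, where $P=\tilde b\cdot\nabla+\tilde q$. Fix $\chi\in C_0^\infty(B)$ equal to 1 for $|x|\le\rho/2$. For each $t$ solve the parabolic problem
\begin{equation}\label{3.4}
\partial_\e v+\tilde H(t,\e)v=0,\qquad v|_{\partial B}=0,\qquad v|_{\e=0}=\chi u(\cdot,t).
\end{equation}

\begin{lemma}\label{L1}
For small $\e>0$ we have $\|v(t,\e)\|_{H^1}\le C\e^{-1/2}\|u(t)\|$. The function $\Psi(z)=v(t_0,1/z)$ extends holomorphically, with values in $H^2(B)$, to a half-plane $\re z\ge z_0$. In this half-plane
\begin{equation}\label{3.5}
z^2\Psi'+\Delta\Psi=P(t_0,1/z)\Psi,\qquad \|\Psi(z)\|_{H^2}\le C|z|^3.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta$ be the Dirichlet Laplacian. Write (\ref{3.4}) as
$$
v(\e)=e^{\e\Delta}\chi u-\e\int_0^1e^{(1-s)\e\Delta}P(s\e)v(s\e)\,ds.
$$
We solve this equation among holomorphic $H_0^1$-valued functions in the disk $\re(1/\e)>z_1$, with the norm $\sup(\re\e)^{1/2}\|v(\e)\|_{H^1}$. Since $\|e^{\e\Delta}\|_{L^2\to H^1}\le C(\re\e)^{-1/2}$, the norm of the integral operator is at most
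$$
C\sup|\e|(\re\e)^{-1/2}\le Cz_1^{-1/2}.
$$
So it is a contraction for large $z_1$. This gives the first estimate and $\|\Psi\|_{H^1}\le C|z|$. Cauchy's inequality gives $\|\Psi'\|\le C|z|$ for $\re z\ge z_0=z_1+1$. The differential equation persists by analytic continuation, and elliptic regularity gives the $H^2$ bound.
\end{proof}

We shall use the Davies-Gaffney inequality [D]. Let $p$ solve the equation in (\ref{3.4}) for $\e>\e'$, or the adjoint equation for $\e<\e'$. Let $X,Y$ be rotation invariant sets at distance $d$, and let $\supp p(\e')\subset Y$. Then
\begin{equation}\label{3.6}
\|p(\e)\|_{L^2(X)}\le C\exp\Big(-\frac{d^2}{4|\e-\e'|}\Big)\|p(\e')\|.
\end{equation}
Indeed, with $\varphi=\mbox{dist}(\cdot,Y)$ the energy identity shows that $\|e^{\lambda\varphi}p\|$ grows at a rate at most $\lambda^2+C\lambda+C$. Take $\lambda=d/(2|\e-\e'|)$.

\begin{lemma}\label{L2}
Let $c_0=r_0^2/4=\min(\rho^2/64,s_0/2)$. For small $\e>0$,
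\begin{equation}\label{3.7}
\|\cD v(t,\e)\|_{L^2(|x|<\rho/8)}\le Ce^{-c_0/\e}\|u(t)\|_{L^2(B)}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to consider smooth $u$, because the bound passes to the limit with $\cD v$ understood as a distribution. Differentiating (\ref{3.4}) and using (\ref{3.1}), we get
$$
(\partial_\e+\tilde H)\cD v=-(\cD P)v,\qquad \cD v|_{\e=0}=[\chi,H]u.
$$
Let $p(s)$, $0\le s\le\e$, solve the adjoint problem, with $p(\e)$ of norm 1 and supported in $|x|\le\rho/8$. Then
$$
(\cD v(\e),p(\e))=([\chi,H]u,p(0))-\int_0^\e((\cD P)v,p)\,ds.
$$
By (\ref{3.3}) and Lemma \ref{L1} the integral is $O(e^{-s_0/(2\e)})\|u(t)\|$.

In the annulus $3\rho/8<|x|<\rho$ the function $p$ vanishes at $s=\e$. By (\ref{3.6}) its $L^2$ norm there is $O(e^{-\rho^2/(64\e)})$ for all $s$. The interior parabolic energy estimate gives the same bound for the $H^1$ norm of $p(0)$ near $\supp\nabla\chi$. Since $[\chi,H]$ is a first order operator supported in $\supp\nabla\chi$, we obtain (\ref{3.7}).
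\end{proof}

\subsection{The rate of decay}

For $x\in B$ let $\kappa(x)\in[0,\infty]$ be the supremum of those $a\ge0$ for which
$$
\|\Psi(\tau)\|_{L^2(O)}=O(e^{-a\tau}),\qquad \tau\to+\infty,
$$
in some neighborhood $O$ of $x$. The function $\kappa$ is lower semicontinuous. It vanishes on $\supp\chi u(t_0)$, because $\Psi(\tau)\to\chi u(t_0)$.

\begin{lemma}\label{L3}
Let $\phi$ be smooth and real near $x_0\in B$, with $\phi\le\kappa$ and $\phi(x_0)=\kappa(x_0)$. Then $|\nabla\phi(x_0)|^2\le\phi(x_0)$.
\end{lemma}

\begin{proof}
Suppose that $m=|\nabla\phi|^2-\phi$ is positive at $x_0$. After subtracting $|x-x_0|^2$ from $\phi$, we may assume that $\phi<\kappa$ for $x\ne x_0$. Choose a cutoff $\chi_0$ equal to 1 near $x_0$, with $m\ge m_0>0$ on its support. Put
$$
\Theta(z)=\chi_0e^{z\phi}\Psi(z).
$$

{\it Step 1. Bounds for $\Theta$.} Suppose $\|\Psi(\tau)\|_{L^2(O)}=O(e^{-a\tau})$. The function $z^{-3}e^{az}\Psi(z)|_O$ is of exponential type, and it is bounded on the real half-line and on $\re z=z_0$. By the Phragm\'en-Lindel\"of theorem it is bounded in both quadrants. Cauchy's inequality, (\ref{3.5}) and the interior elliptic estimate then give
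$$
\|\Psi(z)\|_{H^2(O')}\le C|z|^5e^{-a\re z},\qquad O'\Subset O,\quad \re z\ge z_0+1.
$$
Cover $\supp\chi_0$ by finitely many small sets $O'$. We find $\sigma>0$ such that, uniformly for $|z-\tau|\le\tau/2$ as $\tau\to\infty$,
\begin{equation}\label{3.8}
\|\Theta(z)\|_{H^2}\le e^{o(\tau)},\qquad \|e^{z\phi}[\Delta-P,\chi_0]\Psi(z)\|\le Ce^{-\sigma\tau}.
\end{equation}
On the other hand, $\|\Theta(\tau)\|$ does not decay exponentially, since otherwise $\kappa(x_0)>\phi(x_0)$. So $\|\Theta(\tau)\|\ge e^{-o(\tau)}$ along some sequence $\tau\to\infty$. From now on $h=1/\tau$ runs through this sequence.

Let $\|w\|_h=\|w\|+\|h\nabla w\|+\|h^2\nabla^2w\|$, $X=\nabla\phi\cdot\nabla$ and $\Theta_h(Z)=\Theta(Z/h)$. By (\ref{3.5}) and (\ref{3.8}), for $|Z-1|\le1/2$,
\begin{equation}\label{3.9}
\|(h^2\Delta-2ZhX+Z^2m)\Theta_h+hZ^2\partial_Z\Theta_h\|\le Ch\|\Theta_h\|_h+Ce^{-\sigma/h}.
\end{equation}

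{\it Step 2. Normalization at a maximum point.} Choose $\eta=\eta(h)\to0$, $\eta\ge h^{1/2}$, such that $\|\Theta_h(1)\|_h\ge e^{-\eta/h}$ and $\|\Theta_h(Z)\|_h\le e^{\eta/h}$ for $|Z-1|\le1/2$. Put $\mu=\eta^{1/2}$. Let $Z_h$ be a maximum point of
$$
\|\Theta_h(Z)\|_h\,e^{-\mu|Z-1|^2/h}
$$
in this disk. Then $|Z_h-1|^2\le2\mu\to0$ and $\|\Theta_h(Z_h)\|_h\ge e^{-\eta/h}$. Define
$$
\beta=2\mu\,\overline{(Z_h-1)},\qquad
w(Z)=e^{-\beta(Z-Z_h)/h}\,\frac{\Theta_h(Z)}{\|\Theta_h(Z_h)\|_h}.
$$
The maximum property gives $\|w(Z)\|_h\le e^{\mu|Z-Z_h|^2/h}$. Thus $\|w\|_h\le e$ in the disk $|Z-Z_h|\le\varrho$, where $\varrho=(h/\mu)^{1/2}\to0$. In this disk (\ref{3.9}) becomes
\begin{equation}\label{3.10}
Q(Z)w+hZ^2w'=O(h)\ \mbox{ in }L^2,\qquad Q(Z)=h^2\Delta-2ZhX+Z^2(m+\beta).
\end{equation}
The left hand side is holomorphic in $Z$.

Put $w_k=w^{(k)}(Z_h)$, $Q=Q(Z_h)$ and $Q'=-2hX+2Z_h(m+\beta)$. Then $\|w_0\|_h=1$, and $\|w_k\|_h\le C\varrho^{-k}$ for $k=1,2$ by Cauchy's inequalities. Evaluate (\ref{3.10}) and its $Z$-derivative at $Z_h$. Since $h/\varrho=(h\mu)^{1/2}$ and $h/\varrho^2=\mu$, we get
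\begin{equation}\label{3.11}
\|Qw_0\|\le Ch^{1/2},\qquad \|Qw_1+Q'w_0\|\le C\mu.
\end{equation}

{\it Step 3. The contradiction.} The commutators $[Q,Q^*]$ and $[Q'^*,Q]$ equal $h$ times operators of orders 3 and 2 in $h\nabla$, with uniformly bounded smooth coefficients. All $w_k$ have compact support. Hence $\|Q^*w_0\|^2=\|Qw_0\|^2+O(h)=O(h)$, and
$$
|(Qw_1,Q'w_0)|\le|(Q'^*w_1,Q^*w_0)|+Ch\|w_1\|_h\le C\varrho^{-1}h^{1/2}=C\mu^{1/2}.
$$
With (\ref{3.11}) this shows that $\|Q'w_0\|\to0$. Since $X$ is a real vector field, $Z_h\to1$ and $\beta\to0$, we have
$$
\re(Q'w_0,w_0)\ge m_0\|w_0\|^2-Ch
$$
for small $h$. Therefore $\|w_0\|\to0$. The elliptic estimate $\|w_0\|_h\le C(\|Qw_0\|+\|w_0\|)$ now contradicts $\|w_0\|_h=1$.
\end{proof}

\begin{lemma}\label{L4}
Let $r$ be the distance from $0$ to $\supp\chi u(t_0)$. Then $\kappa(0)=r^2/4$.
\end{lemma}

\begin{proof}
By (\ref{3.6}), $\kappa(0)\ge r^2/4$. Suppose the inequality is strict. Choose $r'$ with $r<r'<\rho$ and $r'^2/4<\kappa(0)$. The upper semicontinuous function $\frac14(r'-|x|)^2-\kappa(x)$ attains a maximum $M$ in $|x|\le r'$ at some $x_0$. We have $M>0$, because $\kappa$ vanishes at a point with $|x|=r$. Hence $0<|x_0|<r'$. The function $\phi=\frac14(r'-|x|)^2-M$ satisfies the hypotheses of Lemma \ref{L3} at $x_0$. But $|\nabla|x||=1$ in normal coordinates, so $|\nabla\phi|^2=\phi+M>\phi$, a contradiction.
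\end{proof}

For time-independent coefficients Lemma \ref{L4} is the counterpart of Tataru's theorem [T] under Kannai's transformation [K].

\subsection{The proof of Theorem \ref{T3}}

Construct $v_j$ and $\kappa_j$ from $u_j$. Let $G$ be the restriction of $v_1-v_2$ to a small ball $O$ about $0$. Near $t=t_0$ it is a continuous $L^2(O)$-valued function of $\zeta=\e+i(t-t_0)$, and it vanishes for $\e=0$. Extend it by zero to $\e<0$. Since $\cD=2\partial_{\bar\zeta}$, Lemma \ref{L2} gives $\|\partial_{\bar\zeta}G\|\le Ce^{-c_0/\e}$ for $\e>0$.

Let $\theta(\zeta)$ be a cutoff with small support, equal to 1 near $0$. For $\eta>0$ put
$$
G_\eta=\theta(\zeta)e^{c_0/(\zeta+\eta)}G.
$$
For $\e>0$ we have $\re(\zeta+\eta)^{-1}\le1/\e$, and $|\zeta+\eta|$ is bounded below on $\supp\nabla\theta$. So $\partial_{\bar\zeta}G_\eta$ is bounded uniformly in $\eta$. By the Cauchy-Pompeiu formula the same is true of $G_\eta$. Letting $\eta\to0$ at $t=t_0$, we obtain
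$$
\|v_1(t_0,\e)-v_2(t_0,\e)\|_{L^2(O)}\le Ce^{-c_0/\e}.
$$
Thus $\min(\kappa_1(0),c_0)=\min(\kappa_2(0),c_0)$. As $c_0=r_0^2/4$ and $\chi=1$ for $|x|\le r_0$, the theorem follows from Lemma \ref{L4}. \qed

\section{The proof of the electromagnetic AB effect}

We consider two systems on manifolds $N_1,N_2$ satisfying (\ref{2.3}). Until \S4.5 we work in a short open interval $J\subset\cT$ about a given regular time. By a solution we now mean a function $U_j(t,s)\psi$ with $\psi\in L^2$. The ball of radius $r$ about $y$ is denoted by $B(y,r)$.

\subsection{Two lemmas on gauge transformations}

\begin{lemma}\label{L5}
Let $L_1,L_2$ be given in an open subset of $\R^n\times\R$. Let $c$ be locally bounded, measurable and nonzero almost everywhere. Suppose that near each point there are smooth solutions of $L_1u=0$ such that $L_2(cu)=0$ and such that their 2-jets in $x$ form a basis of the space of 2-jets. Then $g_1=g_2$, $c$ is smooth, and $dc=ic(\cA_2-\cA_1)$.
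\end{lemma}

\begin{proof}
In $L_2(cu)-cL_1u$ the terms containing $\partial_tu$ cancel. What remains is a linear form in the 2-jet of $u$ whose coefficients are distributions. The matrix of the jets is smooth and invertible, so all the coefficients vanish. Those of second order are $c(g_2^{kl}-g_1^{kl})$, whence $g_1=g_2$. Those of first order then give $\nabla c=i(A_2-A_1)c$, and the last one gives $i\partial_tc=(V_2-V_1)c$. These equations imply that $c$ is smooth.
\end{proof}

\begin{lemma}\label{L6}
For compact sets $K_j\subset D_j\cap\{t\in J\}$ there is $r_0>0$ with the following property. Let $(y_j,t_0)\in K_j$, and let $\Phi$ be a local isometry with $\Phi(y_1)=y_2$. Let $u_j$ be solutions such that, near $(y_1,t_0)$,
\begin{equation}\label{4.1}
u_2(\Phi(x),t)=c(x,t)u_1(x,t),\qquad \Phi^*\cA_2=\cA_1-ic^{-1}dc,\qquad |c|=1.
\end{equation}
Then, for $r\le r_0$, $u_1(t_0)$ vanishes in $B(y_1,r)$ if and only if $u_2(t_0)$ vanishes in $B(y_2,r)$.
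\end{lemma}

\begin{proof}
Take normal coordinates at $y_1,y_2$ that correspond under $d\Phi$. Their radius $\rho$ can be chosen to depend only on $K_1,K_2$. In these coordinates $\Phi$ is the identity near $0$. In each system pass to the radial gauge, in which $x\cdot A=0$ and $V(0,t)=0$. With $F_{lk}=\partial_lA_k-\partial_kA_l$ and $F_{lt}=-\partial_lV-\partial_tA_l$, the new potentials are
$$
A_k=\sum_l\int_0^1sx_lF_{lk}(sx,t)\,ds,\qquad V=-\sum_l\int_0^1x_lF_{lt}(sx,t)\,ds.
$$
By (\ref{2.1}) and Leibniz's rule, $b=2iA$ and $q=i\dv A+|A|^2+V$ satisfy (\ref{3.2}), with $R$ depending only on $K_1,K_2$. Near $(0,t_0)$ the two fields agree, and hence so do the new potentials. The gauge relating the new solutions is therefore constant there. Apply Theorem \ref{T3}.
\end{proof}

Take the two systems equal and $u_2=0$. We see that a solution which vanishes near $(y,t_0)$ vanishes in $B(y,r_0)$ for all $t$ near $t_0$, with $r_0$ locally uniform in $y$. Since the slices are connected, we obtain the unique continuation property (cf. [FLL]):
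\begin{equation}\label{4.2}
\mbox{a solution vanishing in an open cylinder $\omega'\times J$ is zero.}
\end{equation}

\subsection{The recovery of the phase}

Fix $y\in\omega$. Choose $f_1,\dots,f_l\in C_0^\infty(\omega)$ whose 2-jets at $y$ form a basis, with $f_1(y)=1$. Shrink $J$ and choose a small ball $\omega'\ni y$. By continuity we can arrange that, for $s,t\in J$, the jets of the functions $U_1(t,s)f_k$ form a basis at each point of $\omega'$ and $U_1(t,s)f_1$ has no zeros there.

Let $s\le t$. Polarization of (\ref{2.3}) gives
$$
U_1(t,s)f\cdot\overline{U_1(t,s)f_1}=U_2(t,s)f\cdot\overline{U_2(t,s)f_1}.
$$
So $U_2(t,s)f=c_s\,U_1(t,s)f$ in $\omega'$ for all $f\in C_0^\infty(\omega)$, where
$$
c_s(x,t)=\frac{U_2(t,s)f_1}{U_1(t,s)f_1},\qquad |c_s|=1,\qquad c_s(x,s)=1.
$$
By Lemma \ref{L5}, $g_1=g_2$ in $\omega'$ and $dc_s=ic_s(\cA_2-\cA_1)$ for $t\ge s$. At $t=s$ this gives $A_1(x,s)=A_2(x,s)$. As $s$ is arbitrary, $A_1=A_2$ in $\omega'\times J$. Hence $c_s$ and $V_2-V_1$ do not depend on $x$ there. Since $y$ was arbitrary, we also have
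\begin{equation}\label{4.3}
g_1=g_2,\qquad A_1=A_2\qquad\mbox{in }\omega\times\cT.
\end{equation}

A gauge transformation of the second system, depending on $t$ alone, makes $V_1=V_2$ in $\omega'\times J$. Then $c_s=1$. Denote by $1_O$ the multiplication by the characteristic function of $O$. Taking adjoints to cover the case $s>t$, we get
\begin{equation}\label{4.4}
1_{\omega'}U_1(t,s)1_{\omega'}=1_{\omega'}U_2(t,s)1_{\omega'},\qquad s,t\in J.
\end{equation}

\subsection{The intertwining operator}

Fix $t\in J$. The vectors
\begin{equation}\label{4.5}
U_j(t,s)f,\qquad s\in J,\quad f\in C_0^\infty(\omega'),
\end{equation}
span a dense subspace of $L^2(D_{j,t})$. Indeed, if $\psi$ is orthogonal to them, then $U_j(s,t)\psi=0$ in $\omega'\times J$, and $\psi=0$ by (\ref{4.2}). The inner products
$$
(U_j(t,s)f,U_j(t,s')f')=(U_j(s',s)f,f')
$$
do not depend on $j$, by (\ref{4.4}). Therefore $U_1(t,s)f\mapsto U_2(t,s)f$ extends to a unitary operator $W(t)$ from $L^2(D_{1,t})$ onto $L^2(D_{2,t})$, and
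$$
W(t)U_1(t,s)=U_2(t,s)W(s),\qquad W(t)\psi=\psi\ \mbox{ in }\omega'.
$$
We call solutions $u_1,u_2$ {\it associated} if $u_2(t)=W(t)u_1(t)$.

We say that $(x_1,t_0)\in D_1$ is a {\it good} point if, in a neighborhood of it, (\ref{4.1}) holds for all associated pairs with one local isometry $\Phi$ and one smooth $c$. The set of good points is open and contains $\omega'\times J$.

For small open sets $O$ near a good point we have $\|1_{\Phi(O)}W(t)\psi\|=\|1_O\psi\|$, that is,
$$
W(t)1_OW(t)^{-1}=1_{\Phi(O)}.
$$
So $\Phi$, and then $c$, are determined by $W$. The local maps thus combine into one map $\Phi_t$ on the good part of $D_{1,t}$. It is injective, since disjoint sets $O$ give orthogonal projections.

\begin{lemma}\label{L7}
For compact sets $K_j\subset D_j\cap\{t\in J\}$ there is $r_1>0$ with the following property. If $(x_1,t_0)\in K_1$ is good, $x_2=\Phi_{t_0}(x_1)$ and $(x_2,t_0)\in K_2$, then all points of $B(x_1,r_1)\times\{t_0\}$ are good.
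\end{lemma}

\begin{proof}
Take $r_0$ from Lemma \ref{L6} for compact neighborhoods of $K_1,K_2$. We may assume that $2r_0$ is less than the injectivity radii. Let $(y,t)$ be close to $(x_1,t_0)$, and let $r\le r_0$. By that lemma, $W(t)$ maps the functions vanishing in $B(y,r)$ onto the functions vanishing in $B(\Phi(y),r)$. Since $W(t)$ is unitary,
$$
W(t)1_{B(y,r)}=1_{B(\Phi(y),r)}W(t).
$$
Let $r_1=r_0/2$. In particular $W(t)$ maps $L^2(B(x_1,r_1))$ onto $L^2(B(x_2,r_1))$. Integrating in $r$, we see that on these spaces it intertwines the multiplications by the squared distances $d_1(y,\cdot)^2$ and $d_2(\Phi(y),\cdot)^2$.

Identify the two balls by normal coordinates at $x_1,x_2$ that correspond under $d\Phi$. Then $\Phi(y)=y$ for small $y$, and
$$
\frac{\partial}{\partial y_k}d_j(y,x)^2\Big|_{y=0}=-2x_k,\qquad j=1,2,
$$
with uniform convergence of the difference quotients. Hence $W(t)$ commutes with the coordinate functions on the ball. It is therefore the multiplication by a function $c(\cdot,t)$, and $|c|^2$ is the ratio of the two volume densities. This function is measurable in $(x,t)$, since $W(t)$ is strongly continuous.

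Smooth solutions of the first system can have any prescribed 2-jet in $x$ at a given point. So Lemma \ref{L5} applies. The metrics coincide in these coordinates, $c$ is smooth with $|c|=1$, and (\ref{4.1}) holds in $B(x_1,r_1)$ for $t$ near $t_0$.
\end{proof}

\subsection{The recovery of the obstacles}

Let $\iota>0$ be less than the injectivity radii of $N_1$ and $N_2$. Let $(x_1,t_0)$ be good, and let $x_2=\Phi_{t_0}(x_1)$. Identify $B(x_1,\iota)$ with $B(x_2,\iota)$ by corresponding normal coordinates. Isometries preserve geodesics, so repeated use of Lemma \ref{L7} gives the following fact for $t$ near $t_0$.

\begin{itemize}
\item[$(*)$] If a radial segment $[0,x]$ lies in both $D_{1,t}$ and $D_{2,t}$, then its points are good at time $t$, and $\Phi_t$ is the identity on it.
\end{itemize}

Let $\rho_j$ be the largest radius, not exceeding $\iota$, for which $B(x_j,\rho_j)\subset D_{j,t_0}$. We claim that $\rho_1=\rho_2$. By symmetry it suffices to exclude $\rho_2<\rho_1$.

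In that case the sphere $|x|=\rho_2$ touches $\partial D_{2,t_0}$ at a point $x_*$ of $D_{1,t_0}$. The segment $[0,x_*]$ meets this boundary normally. Hence $(x_*,t_0)$ has a neighborhood $S$ in the lateral boundary of $D_2$ such that
$$
[0,x)\subset D_{2,t},\qquad [0,x]\subset D_{1,t}\qquad\mbox{for }(x,t)\in S.
$$
The associated solutions (\ref{4.5}) are smooth up to the boundary, and $|u_1|=|u_2|$ on $[0,x)$ by $(*)$. Since $u_2=0$ on $S$, all these solutions $u_1$ vanish on $S$.

Write $S$ locally as $\{\sigma=0\}$ with $\nabla_x\sigma\ne0$. Let $\varphi$ be a smooth function with small support near $(x_*,t_0)$. Then
$$
L_1\big(\varphi\max(\sigma,0)\big)=\varphi|\nabla\sigma|^2\delta(\sigma)+G,
$$
where $G$ is bounded and has compact support. As $L_1$ is formally self-adjoint, every smooth solution of the first system satisfies
\begin{equation}\label{4.6}
\int u\,\overline\varphi\,|\nabla\sigma|^2\delta(\sigma)=-\int u\,\overline G.
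\end{equation}
The right hand side is a continuous functional of $u(t_0)\in L^2$. It vanishes on the span of (\ref{4.5}), which is dense, so it vanishes identically. Thus all smooth solutions vanish on $S$ near $(x_*,t_0)$. This is false for $U_1(t,t_0)f$ with $f(x_*)=1$, and the claim is proved.

By $(*)$ the whole ball $B(x_1,\rho_1)$ is good at time $t_0$. So the good part of $D_{1,t_0}$ is closed as well as open and nonempty, and it equals $D_{1,t_0}$. Interchanging the systems, we see that $\Phi_{t_0}$ is onto $D_{2,t_0}$. We have shown that over the interval $J$ the maps $\Phi_t$ are isometries of the slices, locally independent of $t$, and that $\Phi^*\cA_2$ is gauge equivalent to $\cA_1$. By (\ref{4.3}) and the connectedness of $\omega$, $\Phi_t$ is the identity on all of $\omega$.

\subsection{The end of the proofs}

An isometry of a connected slice is determined by its restriction to $\omega$. So the maps constructed for different intervals $J$ agree. In Theorem \ref{T2} they define the required diffeomorphism. In Theorem \ref{T1} each $\Phi_t$ is the identity, so $D_{1,t}=D_{2,t}$ for $t\in\cT$. As $\cT$ is dense, $D_1$ and $D_2$ have the same closure, and hence $D_1=D_2$.

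In both cases $\beta=\Phi^*\cA_2-\cA_1$ is a smooth form on $D_1$. For $t\in\cT$ it is closed and its integrals over loops in $D_{1,t}$ belong to $2\pi\Z$. By continuity this holds for all $t$. Fix $y\in\omega$ and put
$$
c(x,t)=\exp\Big(i\int_\Gamma\beta\Big),
$$
where $\Gamma$ goes from $(y,T/2)$ to $(y,t)$ along the time direction and then to $(x,t)$ inside $D_{1,t}$. The value does not depend on the second part of $\Gamma$. By Stokes' theorem $c$ is smooth and $dc=ic\beta$. By (\ref{4.3}) it is independent of $x$ in $\omega$.

This proves Theorem \ref{T2} and the direct part of Theorem \ref{T1}. Conversely, (\ref{2.2}) gives $U_2(t,s)=c(\cdot,t)U_1(t,s)c(\cdot,s)^{-1}$. If $c(\cdot,s)$ is constant in $\omega$, this implies (\ref{2.3}). \qed

\section{The inverse problem with data at two times}

Consider two systems in Euclidean space whose obstacles lie in $|x|<R_0$. For $|x|>R_0$ let $V_j=0$ and $A_1=A_2=A_\infty$. Here either $A_\infty=0$, or $n=2$ and $A_\infty=\frac{\alpha}{2\pi}(-x_2,x_1)/|x|^2$.

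We assume that the propagators extend to strongly continuous unitary propagators of (\ref{1.1}) for $0\le s,t\le T$. This is automatic when (a) holds on $[0,T]$. When obstacles merge or split, it is part of the hypothesis.

\begin{theorem}\label{T4}
Let $\cT$ be dense. Suppose that $U_1(T,0)f=U_2(T,0)f$ in $|x|>R_0$ for every $f\in L^2$ supported in $|x|\ge R_0$. Then $D_1=D_2$, and (\ref{2.2}) holds with $c=1$ for $|x|>R_0$.
\end{theorem}

\begin{proof}
Let $E=\{|x|>R_0\}$. We use the following form of [E2, Lemma 5.1]. If $v\in C([0,t_1];L^2(E))$ solves $i\partial_tv+(\nabla-iA_\infty)^2v=0$ in $E$ and $v(0)=v(t_1)=0$, then $v=0$.

Indeed, $\hat v(\lambda)=\int_0^{t_1}e^{i\lambda t}v\,dt$ is an entire $L^2(E)$-valued function, and $(\nabla-iA_\infty)^2\hat v+\lambda\hat v=0$. For $\lambda>0$ each spherical harmonic component of $\hat v$ solves a Bessel equation which has no nonzero solution square integrable at infinity. So $\hat v(\lambda)=0$ for $\lambda>0$, and then for all $\lambda$.

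Put $\Lambda(t,s)=1_E(U_1(t,s)-U_2(t,s))1_E$. We have $\Lambda(0,0)=\Lambda(T,0)=0$, so $\Lambda(t,0)=0$ for all $t$. Taking adjoints, $\Lambda(0,t)=0$. Now the function $s\mapsto\Lambda(s,t)f$ vanishes at $s=0$ and at $s=t$, and hence for $0\le s\le t$. Taking adjoints again, $\Lambda(t,s)=0$.

Thus (\ref{2.3}) holds for any ball $\omega\subset E$, and Theorem \ref{T1} applies. In the connected set $E\times(0,T)$ we have $\cA_1=\cA_2$. So $c$ is constant there, and we divide by this constant.
\end{proof}

\section{An example in the Gevrey classes of order greater than 2}

Lascar and Zuily [LZ] showed that unique continuation can fail for complex $C^\infty$ potentials. The example below uses Kumano-go's method [Ku] of gluing Bessel modes. A magnetic potential is added to make the Hamiltonian self-adjoint.

\begin{pro}\label{P1}
There are a disk $\Omega=\{|x|<r_*\}\subset\R^2$ with $r_*>1$, real potentials $A,V\in C^\infty(\overline\Omega\times\R)$, and a smooth nonzero solution of (\ref{1.1}) in $\Omega\times\R$ that vanishes for $|x|\le1$ and all $t$. Moreover, for every $s>2$ and every $l$,
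$$
\|\partial_t^j(A,V)\|_{C^l(\overline\Omega)}\le C_{l,s}R_s^j(j!)^s,\qquad j\ge0.
$$
\end{pro}

\begin{proof}
Use polar coordinates $r=e^y$, $\theta$. For $k\ge k_0$, with $k_0$ large, put
$$
m_k=2^k,\quad y_k=\frac1k,\quad \delta_k=y_k-y_{k+1},\quad \lambda_k=m_k^2e^{-2y_k},\quad M_k=2^kk^{-3}.
$$
The functions
$$
u_k=a_kJ_{m_k}(m_ke^{y-y_k})\,e^{i(m_k\theta-\lambda_kt)},\qquad a_k>0,
$$
solve $(i\partial_t+\Delta)u_k=0$. For $y\le y_k$ they have no zeros, and $p_k=\partial_y\log|u_k|$ satisfies $0<p_k\le m_k$. By the uniform asymptotics of Bessel functions [O, Ch.~11],
$$
p_k=(1+o(1))\,m_k\sqrt{2(y_k-y)}
$$
as $k\to\infty$, when $y_k-y$ is comparable to $\delta_k$. Hence on the interval
$$
I_k=[\,y_{k+1}-0.11\delta_k,\ y_{k+1}-0.01\delta_k\,]
$$
we have $p_k-p_{k+1}\ge\frac14m_k\sqrt{2\delta_k}$.

Choose the $a_k$ successively so that $|u_k|$ and $|u_{k+1}|$ have the same value $e_k$ at the midpoint of $I_k$. Then, with some $\sigma>0$, we have $|u_k/u_{k+1}|\le e^{-\sigma M_k}$ in the left third of $I_k$, and $|u_{k+1}/u_k|\le e^{-\sigma M_k}$ in the right third. Also $e_k\le e^{-\sigma M_k}e_{k-1}$.

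Let $\chi_k(y)$ rise from 0 to 1 inside the left third of $I_k$ and fall back to 0 inside the right third of $I_{k-1}$, with derivatives bounded by powers of $k$. Let $\chi_{k_0}$ remain equal to 1 on the right. Put $u=\sum\chi_ku_k$, and let $r_*$ be the first positive zero of $|u_{k_0}|$. On $\supp\chi_k$ we have $|u_k|\le e_{k-2}$ for $k\ge k_0+2$, and each derivative costs at most a power of $m_k$. So $u$ is smooth, and it vanishes for $r\le1$ and for $r=r_*$.

Outside the outer thirds of the intervals $I_k$ we have $(i\partial_t+\Delta)u=0$, and there we put $A=V=0$. In an outer third of $I_k$ write $u=v(1+\chi\varrho e^{i\vartheta})$. Here $v$ is the larger mode, $\chi$ is the cutoff of the smaller one, and
$$
0<\varrho(r)\le e^{-\sigma M_k},\qquad \vartheta=\pm\big(m_k\theta-(\lambda_{k+1}-\lambda_k)t\big).
$$
Then $G=(i\partial_t+\Delta)u=\gamma(r)\varrho e^{i\vartheta}v$, where $\gamma$ is real and supported in $\supp\chi'$. Hence $\im(\bar uG)=\gamma\varrho|v|^2\sin\vartheta$. With $e_\theta$ the unit angular vector, define
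$$
A=-\frac{r\gamma\varrho\cos\vartheta}{(\partial_\theta\vartheta)\,|1+\chi\varrho e^{i\vartheta}|^2}\,e_\theta,\qquad
V=\re\frac{G-2iA\cdot\nabla u}{u}-|A|^2.
$$
Then $\dv(|u|^2A)=\im(\bar uG)$, which says that $\im(\bar uLu)=0$. The definition of $V$ says that $\re(\bar uLu)=0$. So $Lu=0$.

In these zones $A$ and $V$ are rational functions of $\varrho e^{\pm i\vartheta}$ without constant term. Their denominators are products of the factors $1+\chi\varrho e^{\pm i\vartheta}$. Their coefficients, and the $x$-derivatives of these, are bounded by powers of $m_k$. Since $|\lambda_{k+1}-\lambda_k|\le4m_k^2$, the potentials extend holomorphically to $|\im t|\le\sigma M_k/(8m_k^2)$, with $C^l$ norms at most $C_le^{-\sigma M_k/4}$. By Cauchy's inequality,
$$
\|\partial_t^j(A,V)\|_{C^l}\le C_l\,j!\Big(\frac{8m_k^2}{\sigma M_k}\Big)^je^{-\sigma M_k/4}
$$
in the zones of index $k$. For $s>2$ we have $m_k^2/M_k\le C_sM_k^{s-1}$, and
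$$
M^{(s-1)j}e^{-\sigma M/8}\le C^j(j!)^{s-1}\qquad\mbox{for all }M>0.
$$
This gives the stated bounds with an additional factor $e^{-\sigma M_k/8}$. That factor tends to zero, so $A$ and $V$ are also smooth across $r=1$.
\end{proof}

{\bf Remark 6.1.} The state in Proposition \ref{P1} is orthogonal to every state prepared in the unit disk, at any time. So Theorem \ref{T3} and the density of the vectors (\ref{4.5}) both fail if $(k!)^2$ is replaced by $(k!)^s$ with any $s>2$. The example does not disprove Theorem \ref{T1} for fields that are only $C^\infty$ in time. That question remains open.

\end{document}
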